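# The integral homology of families of superelliptic curves and of the infinite series of complex braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma_n^d$ be the cyclic $d$-fold cover of a disc branched at $n$ points. We compute $H_*(\mathrm{Br}_n;H_1(\Sigma_n^d;\mathbb Z))$ for all $d$ and all $n\ge3$, in all degrees. We also determine the integral homology of the complex braid groups $B(de,e,n)$ and the integral cohomology of the Artin groups of affine type $\widetilde A$. The main step is a decomposition of the Salvetti complex of type $B$ over $\mathbb Z_{(p)}[t^{\pm1}]$ into resolutions of cyclic modules.

## 1. Introduction

Let $\Sigma_n^d$ be the curve $y^d=\prod_{i=1}^n(z-z_i)$ over the unit disc, and let $E_n^d$ be the total space of the family of these curves over the configuration space. Callegaro and Salvetti [CS2] showed that $E_n^d$ is a classifying space for the complex braid group $B(d,d,n)$, and that
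$$H_i(E_n^d)\cong H_i(\mathrm{Br}_n)\oplus H_{i-1}(\mathrm{Br}_n;H_1(\Sigma_n^d)).\tag{1}$$
The other groups of the infinite series are $B(de,e,n)\cong B(2e,e,n)$ with $d\ge2$ [BMR].

Coefficients are integral unless indicated. The groups $H_*(\mathrm{Br}_l)$ are classical [Co, Fu, Va]. We put $\mathrm{Br}_0=\mathrm{Br}_1=1$ and omit all terms involving $\mathrm{Br}_l$ with $l<0$.

### 1.1. Previous results

- For $d=2$ and $n$ odd, the main theorem of [CS1] says that $H_*(\mathrm{Br}_n;H_1(\Sigma_n^2))$ is killed by $2$, and gives its Poincaré series.
- The groups $B(2,2,n)$ and $B(2,1,n)$ are the Artin groups of types $D_n$ and $B_n$. Their integral homology is known for all $n$ by Goryunov [Go]; see also Weinstein [We].
- For $n$ odd and any $d$, [CS2] gives the $p$-ranks and bounds the exponent by $d$. This determines the groups when $d$ is squarefree.
- Bianchi, Callegaro, Caputi and Salvatore [BCCS] determined the *stable* integral homology of $B(e,e,n)$ and $B(2e,e,n)$.
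- Callegaro and Marin [CM] computed $H_2$ for both series, and the homology of $B(2e,e,n)$ over finite fields. They found $p^2$-torsion there and left the integral homology open. The rational homology is due to Lehrer [Le]; see also Chen [Ch].
- For type $\widetilde A$ the rational cohomology is in [CMS]. Weinstein [We] computes the integral cohomology of all other classical spherical and affine families, and notes that his methods do not apply directly to $\widetilde A$.

### 1.2. New results

We first define the groups that appear for even $n$. Let $n=2m\ge4$ and $h\ge1$. For a prime $p$ put
$$v=v_p(m),\qquad k=v_p(h),\qquad \kappa=\min(k,v).$$
Let $\eta=1$ if $m=p^v$ and $k\ge v$, and let $\eta=0$ otherwise.

**Words.** Consider the ordered alphabet $a_0<b_1<a_1<b_2<a_2<\cdots$. A *word* is a finite nondecreasing sequence of letters in which no $a_i$ is repeated. Define additive functions on words by
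$$\|a_i\|=\|b_i\|=p^i,\qquad \ell(a_i)=1,\qquad \ell(b_i)=2.$$
Let $\mathcal W_p(m)$ be the set of words $w$ such that:

- $w$ has at least two letters and $\|w\|\le m$;
- the first letter is one of $b_1,\dots,b_v,a_v$;
- the last letter is some $b_i$.

Put $c(w)=p^i-p^{i-1}$ if $w$ begins with $b_i$, and $c(w)=p^v$ if it begins with $a_v$. Put $\varepsilon(w)=1$ if $\|w\|=m$, and $\varepsilon(w)=0$ otherwise.

**Four finite $p$-groups.** Write $\ominus$ for deletion of a direct summand, and set
$$\Delta(a,b)=\bigoplus_{i=1}^{b}(\mathbb Z/p^{a+1-i})^{p^i-p^{i-1}}.$$
Define
$$P=\Delta(v,\kappa),\qquad P'=\bigl(P\oplus\mathbb Z/p^{\max(k,v+1)}\bigr)\ominus\mathbb Z/p^{\max(0,v+1-k)+\eta},$$
$$Q=\Delta(\kappa,\kappa)\oplus(\mathbb Z/p)^{(v-\kappa)p^\kappa},\qquad Q'=Q\ominus(\mathbb Z/p)^{v-\kappa+\eta}.$$

**The graded groups $T$ and $T'$.** The free part of $T_*(n,h)$ is $\mathbb Z$ in each of the degrees $n-1$ and $n$. The group $T'_*(n,h)$ is finite. Their $p$-primary torsion is the direct sum of the following contributions.

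| degree | $T_*(n,h)$ | $T'_*(n,h)$ |
|---|---|---|
| $n-1$ | $P$ | $P'$ |
| $n-2$ | $Q$ | $Q'$ |
| both $n-\ell(w)$ and $n-\ell(w)+1$, for each $w\in\mathcal W_p(m)$ | $(\mathbb Z/p)^{\min(c(w),\,p^k)}$ | $(\mathbb Z/p)^{\min(c(w)-\varepsilon(w),\,p^k-1)}$ |

For odd $n$ we put $T_*(n,h)=T'_*(n,h)=0$.

**Theorem A.** *For all $n\ge3$, $d\ge2$ and all $i$,*
$$H_i(\mathrm{Br}_n;H_1(\Sigma_n^d))\cong\bigoplus_{j\ge1}H_{i-2j+1}(\mathrm{Br}_{n-2j-1};\mathbb Z/d)\ \oplus\begin{cases}T'_{i+1}(n,d)&d\text{ odd},\\ T'_{i+1}(n,\frac d2)\oplus T_{i+1}(n,\frac d2)&d\text{ even}.\end{cases}$$
*By (1), this determines $H_*(E_n^d)=H_*(B(d,d,n))$.*

**Theorem B.** *For all $n\ge3$, $e\ge1$ and all $i$,*
$$H_i(B(2e,e,n))\cong\bigoplus_{j\ge0}\bigl(H_{i-2j}(\mathrm{Br}_{n-2j-1})\oplus H_{i-2j-1}(\mathrm{Br}_{n-2j-1})\bigr)\ \oplus\begin{cases}T_i(n,e)&e\text{ odd},\\ T_i(n,\frac e2)^2&e\text{ even}.\end{cases}$$

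**Theorem C.** *For $n\ge3$, the Artin group $\widetilde G_n$ of type $\widetilde A_{n-1}$ has*
$$H^i(\widetilde G_n)\cong\bigoplus_{j\ge0}H^{i-2j}(\mathrm{Br}_{n-2j-1})\oplus U^i.$$
*Here $U^*=0$ for odd $n$. For $n=2m$, the free part of $U^*$ is $\mathbb Z^2$ in degree $n-1$. Its $p$-primary torsion consists of $\Delta(v,v)^2$ in degree $n-1$ and, for each $w\in\mathcal W_p(m)$, a summand $(\mathbb Z/p)^{2c(w)}$ in degree $n+1-\ell(w)$.*

The main theorem of [CS1] is the case $d=2$, $n$ odd, of Theorem A. The groups of rank at most two and the exceptional groups are treated in [CM, Ma]. So Theorems A and B complete the computation of the integral homology groups of all irreducible complex braid groups.

Theorem A also shows that **for every $d\ge3$ the exponent of the torsion is unbounded as $n$ varies**. Indeed, if $p$ divides $d/\gcd(2,d)$ and $m$ is not a power of $p$, then $P'$ contains an element of order $p^{v+1}$. For example,
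$$H_{10}(\mathrm{Br}_{12};H_1(\Sigma_{12}^3))\cong\mathbb Z/9\oplus\mathbb Z/3.\tag{2}$$
The exponent bound in Theorem 1.2(1) of the arXiv version of [CS2] is stated for "odd $n$ or odd $d$". By (2), it fails for odd $d$ and even $n$. We check (2) directly in §7.

The description of braid cohomology by the bar complex of a divided power algebra comes from [Fu, Va, Mk]; see also [We], and [Ho] for a version in type $B$. Torsion of the form $(1-t^2)^{c}$ over $\mathbb F_p[t^{\pm1}]$ was found in [CM]. The main new ingredient here is the splitting over $\mathbb Z_{(p)}[t^{\pm1}]$ in Theorem 4.1.

## 2. Reduction to the Salvetti complex of type B

Put $R=\mathbb Z[t^{\pm1}]$, $u=1-t^2$ and $[d]_t=1+t+\dots+t^{d-1}$.

Let $G_n$ be the Artin group of type $B_n$, with generators $\sigma_0,\dots,\sigma_{n-1}$, where $\sigma_1,\dots,\sigma_{n-1}$ generate $\mathrm{Br}_n$. Then $G_n=F_n\rtimes\mathrm{Br}_n$, where $F_n$ is the fundamental group of the $n$-punctured disc and is the normal closure of $\sigma_0$. Let $\sigma_0$ act on $R$ by $t$, and let the other generators act trivially. Conventions differing by $t\mapsto t^{-1}$ do not affect our theorems.

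The reduced Burau representation is $V_n=H_1(F_n;R)$.

**Lemma 2.1.** *$V_n$ is $R$-free, and $H_1(\Sigma_n^d)\cong V_n/[d]_tV_n$ as $\mathrm{Br}_n$-modules.*

*Proof.* The infinite cyclic cover of the punctured disc is equivalent to a graph with chain complex $R^n\to R$, $(r_i)\mapsto(t-1)\sum r_i$. Hence $V_n$ is the kernel of the sum map $R^n\to R$.

The surface $\Sigma_n^d$ is equivalent to the quotient of this graph by $t^d$, with a 2-cell attached along $[d]_t$ times each basis edge. Hence $H_1(\Sigma_n^d)$ is the kernel of the sum map $(R/[d]_t)^n\to R/[d]_t$.

The resulting isomorphism is induced by the map from the infinite cyclic cover to $\Sigma_n^d$. It is equivariant because braids act on both spaces by the lifts that fix a boundary base point. ∎

For an Artin group $G$ of finite type, the Salvetti resolution $\mathcal S(G)$ is a free $\mathbb ZG$-resolution of $\mathbb Z$ [Sa, DS]. It has one generator $\langle J\rangle$ of degree $|J|$ for each set $J$ of standard generators. Over the parabolic subgroup $G_J$, the elements $\langle J'\rangle$ with $J'\subseteq J$ span $\mathcal S(G_J)$.

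Let $C_*(n)=(R\otimes\mathcal S(G_n))_{G_n}$. Let $C'_*(n)$ be its free $R$-submodule with basis
$$\langle J\rangle\quad(\sigma_0\in J),\qquad (1-t)\langle J\rangle\quad(\sigma_0\notin J).\tag{3}$$

**Lemma 2.2.** *$C'_*(n)$ is a subcomplex, and for every $R$-module $N$,*
$$H_i(\mathrm{Br}_n;V_n\otimes_RN)\cong H_{i+1}(C'_*(n)\otimes_RN).$$

*Proof.* Define $\phi:\mathcal S(G_n)\to\mathcal S(\mathrm{Br}_n)$, equivariantly over $G_n\to\mathrm{Br}_n$, by $\phi\langle J\rangle=\langle J\rangle$ if $\sigma_0\notin J$ and $\phi\langle J\rangle=0$ otherwise.

We check that $\phi$ is a chain map by induction on $|J|$. This is clear if $\sigma_0\notin J$. If $\sigma_0\in J$, then by induction $\phi\partial\langle J\rangle$ is a cycle of top degree in the exact augmented complex $\mathcal S(G_{J\setminus\sigma_0})\to\mathbb Z$. So it vanishes.

The complex $W=(R\otimes\mathcal S(G_n))_{F_n}$ is free over $R[\mathrm{Br}_n]$. Its homology is $\mathbb Z$ in degree $0$ and $V_n$ in degree $1$. Setting $t=1$ and applying $\phi$ gives a surjection $W\to\mathcal S(\mathrm{Br}_n)$ that is an isomorphism on $H_0$. Its kernel $W'$ is $R[\mathrm{Br}_n]$-free on (3), and its only homology is $V_n$ in degree $1$.

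Since $V_n$ is $R$-free, $W'\otimes_RN$ is a complex of induced $\mathrm{Br}_n$-modules whose only homology is $V_n\otimes_RN$ in degree $1$. Its coinvariants are $C'_*(n)\otimes_RN$. ∎

## 3. The bar complex

Let $C^*(n)\subset C'^*(n)$ be the $R$-duals of $C_*(n)\supset C'_*(n)$.

Index a subset $J$ by a sequence $(n_0;n_1,\dots,n_r)$ with sum $n$, where $n_0\ge0$ and $n_1,\dots,n_r\ge1$. The generators *omitted* from $J$ are those with indices $s_j=n_0+\dots+n_{j-1}$, for $1\le j\le r$. Thus $|J|=n-r$.

We use the standard formula for the differential, recalled in [CS1, §3], where the variable is $-t$. The coboundary is the sum over $j$ of the sequences obtained by merging $n_{j-1}$ and $n_j$. The $j$th term has sign $(-1)^{s_j-j+1}$ and coefficient
$$\binom{n_0+n_1}{n_0}_{-1}\prod_{l=n_0}^{n_0+n_1-1}(1-(-1)^lt)\quad(j=1),\qquad \binom{n_{j-1}+n_j}{n_j}_{-1}\quad(j>1).\tag{4}$$
The Gaussian binomial $\binom{a+b}{a}_{-1}$ is $0$ if $a$ and $b$ are both odd, and is $\binom{\lfloor a/2\rfloor+\lfloor b/2\rfloor}{\lfloor a/2\rfloor}$ otherwise. Rescaling each basis element by $(-1)^{\sum s_j}$ changes the signs to $(-1)^{j-1}$.

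Let $A$ be the commutative ring with basis $x_i$ of *weight* $i$, for $i\geq 0$, and product $x_ix_j=\binom{i+j}{i}_{-1}x_{i+j}$. Then
$$A=\mathbb Z[x]/(x^2)\otimes\Gamma,$$
where $x=x_1$ and $\Gamma$ is the divided power ring with basis $\gamma_j=x_{2j}=y^j/j!$.

Let $M$ be $R\otimes A$, on which $A$ acts through the ring map
$$x\mapsto(1-t)x,\qquad \gamma_j\mapsto u^j\gamma_j.$$
Let $M'=M+R\,(1-t)^{-1}x_0$, which is again an $A$-module.

By (4), $C^*(n)$ and $C'^*(n)$ are the weight $n$ parts of $M\otimes_A\mathrm{Bar}(A)$ and $M'\otimes_A\mathrm{Bar}(A)$. Here $\mathrm{Bar}(A)$ is the normalized bar resolution of $\mathbb Z$, and
$$\text{cohomological degree}=\text{weight}-\text{resolution degree}.$$
Likewise, the weight $l$ part of $\mathbb Z\otimes_A\mathrm{Bar}(A)$ is the integral Salvetti cochain complex $C^*(\mathrm{Br}_l)$. Any other weight-graded free resolution gives homotopy equivalent complexes.

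Let $M_{\rm ev}$ and $M'_{\rm ev}$ be the parts of even weight, and put
$$\mathcal K=M_{\rm ev}\otimes_\Gamma\mathrm{Bar}(\Gamma),\qquad \mathcal K'=M'_{\rm ev}\otimes_\Gamma\mathrm{Bar}(\Gamma).$$
Write $\mathcal K_m$ and $\mathcal K'_m$ for their parts of weight $2m$; these are zero if $m\notin\mathbb Z$. The shift $X[-q]$ raises cohomological degrees by $q$.

**Proposition 3.1.** *In the derived category of $R$,*
$$C^*(n)\simeq\mathcal K_{n/2}\oplus\bigoplus_{j\ge0}C^*(\mathrm{Br}_{n-2j-1})[-2j-1],$$
$$C'^*(n)\simeq\mathcal K'_{n/2}\oplus\bigoplus_{j\ge1}C^*(\mathrm{Br}_{n-2j-1})[-2j-1],$$
*where $t$ acts as $1$ on the complexes $C^*(\mathrm{Br}_l)$.*

*Proof.* Over $\mathbb Z[x]/(x^2)$, the module $\mathbb Z$ has a free resolution with generators $\xi_l$ of weight and resolution degree $l$, and $\partial\xi_{l+1}=x\xi_l$. Tensor it with $\mathrm{Bar}(\Gamma)$ and use the result in place of $\mathrm{Bar}(A)$.

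For $M$ we obtain the direct sum of $\xi_0\mathcal K$ and the cones of the maps $1-t:\xi_{l+1}\mathcal K\to x\xi_l\mathcal K$, for $l\ge0$. For $M'$ we obtain the direct sum of $\xi_0\mathcal K'$ and the cones of the maps $1-t:\xi_{l+1}\mathcal K'\to x\xi_l\mathcal K$.

These maps are injective, so each cone is quasi-isomorphic to the cokernel. Put $\mathcal B=\mathbb Z\otimes_\Gamma\mathrm{Bar}(\Gamma)$. Since $1-t$ divides $u$, the cokernels are the direct sums of complexes $\bigoplus_{j\ge0}x\gamma_j\xi_l\mathcal B$ and $\bigoplus_{j\ge1}x\gamma_j\xi_l\mathcal B$, respectively.

Finally, $\bigoplus_l\xi_l\mathcal B\simeq\mathbb Z\otimes_A\mathrm{Bar}(A)$, and $x\gamma_j$ has weight and cohomological degree $2j+1$. ∎

## 4. The splitting theorem

Fix $n=2m\geq 4$ and a prime $p$, and let $v=v_p(m)$. Put $Z=\mathbb Z_{(p)}$, $R_p=Z[t^{\pm1}]$ and
$$I=(p^{v-i}u^{p^i}:0\le i\le v)\subset Z[u].$$

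**Theorem 4.1.** *In the derived category of $R_p$,*
$$\mathcal K_m\otimes Z\simeq \frac{R_p}{IR_p}[-n]\ \oplus\bigoplus_{w\in\mathcal W_p(m)}\frac{R_p}{(p,\,u^{c(w)})}[\ell(w)-n-2],$$
$$\mathcal K'_m\otimes Z\simeq \frac{R_p}{(I,\,u^m/(1-t))}[-n]\ \oplus\bigoplus_{w\in\mathcal W_p(m)}\frac{R_p}{(p,\,u^{c(w)}/(1-t)^{\varepsilon(w)})}[\ell(w)-n-2].$$

*Proof.* We pass to a small model. On its monomials we define two pairings, one visible modulo $u$ and one visible modulo $p$. Together they split off Koszul complexes.

**Step 1: a small model.** Put $y_i=y^{p^i}/p^{(p^i-1)/(p-1)}$. If $j=\sum j_ip^i$ in base $p$, put $Y_j=\prod y_i^{j_i}$. By Legendre's formula, $Y_j$ is a unit multiple of $\gamma_j$ in $\Gamma\otimes Z$. Consequently
$$\Gamma\otimes Z=Z[y_0,y_1,\dots]/(y_{i-1}^p-py_i:i\ge1),$$
because the $Y_j$ span the right side and form a basis of the left side.

We apply Tate's resolution [Ta, Theorem 4]. For regular sequences $(y_j)$ and $(r_i)$ with $r_i=\sum_j c_{ij}y_j$, it resolves the quotient by $(y_j)$ over the quotient by $(r_i)$. It has exterior generators $a_j$ with $\partial a_j=y_j$ and divided power generators $b_i$ with $\partial b_i=\sum_j c_{ij}a_j$.

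Any initial segment of our relations is regular: read backwards, each relation is monic in a new variable. Passing to the direct limit, we get a free resolution of $Z$ over $\Gamma\otimes Z$.

It follows that $\mathcal K\otimes Z\simeq R_p\otimes_{Z[u]}K$, where
$$K=Z[u]\otimes\Gamma\otimes\Lambda[a_0,a_1,\dots]\otimes Z\langle b_1,b_2,\dots\rangle$$
and the last factor is a divided power algebra. The differential is $\partial=\delta+p\beta$, where $\delta$ and $\beta$ are the $Z[u]\otimes\Gamma$-linear derivations given by
$$\delta a_i=u^{p^i}y_i,\qquad \delta b_{i+1}^{(l)}=u^{p^{i+1}-p^i}y_i^{p-1}a_ib_{i+1}^{(l-1)},$$
$$\beta a_i=0,\qquad \beta b_i^{(l)}=-a_ib_i^{(l-1)}.$$

Read a word as a monomial, with $l$ copies of $b_i$ standing for $b_i^{(l)}$. The weight $2m$ part $K_m$ is $Z[u]$-free on the *monomials* $Y_jw$ with $j+\|w\|=m$. Such a monomial has cohomological degree $n-\ell(w)$. The model for $\mathcal K'_m\otimes Z$ is obtained from $R_p\otimes K_m$ by dividing the monomials with $j=0$ by $1-t$.

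Give $u^lY_jw$ the *height* $j-l$. Both $\delta$ and $\beta$ preserve height.

**Step 2: the pairing modulo $u$.** Let $\mathcal U$ be the set of monomials of $K_m$ whose word ends with a $b$. We claim that
$$\mathcal U\ \sqcup\ \beta\mathcal U\ \sqcup\ \{Y_m,\ Y_{m-1}a_0\}\tag{5}$$
is a $Z$-basis of $K_m/uK_m$.

Write an element of $\mathcal U$ as $Y_jw'b_r^{(l)}$, where $l\ge1$ and all letters of $w'$ precede $b_r$. Modulo the span of $\mathcal U$, its image under $\beta$ is $\pm Y_jw'b_r^{(l-1)}a_r$. These run exactly once through the monomials whose word ends with some $a_r$ with $r\ge1$. The only remaining monomials are $Y_m$ and $Y_{m-1}a_0$. This proves the claim.

**Step 3: the pairing modulo $p$.** Every monomial factors uniquely into *blocks* $\mu_0\mu_1\cdots$, where $\mu_i=y_i^ra_i^\alpha b_{i+1}^{(l)}$ with $0\le r<p$, $\alpha\in\{0,1\}$ and $l\ge0$. The blocks other than $1$ are partitioned into pairs as follows, with $l\geq0$.

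| source | target | $c$ |
|---|---|---|
| $y_i^{r-1}a_ib_{i+1}^{(l)}$, for $1\le r<p$ | $y_i^rb_{i+1}^{(l)}$ | $p^i$ |
| $b_{i+1}^{(l+1)}$ | $y_i^{p-1}a_ib_{i+1}^{(l)}$ | $p^{i+1}-p^i$ |

In both rows, $\delta(\text{source})=u^c\cdot\text{target}$.

Call a monomial $g$ a source if its first nontrivial block $\mu_i$ is a source. Let $g^\flat$ be obtained by replacing that block by its target. The pairs $\{g,g^\flat\}$ partition the monomials of $K_m$.

Applying $\delta$ to a later block gives a multiple of $u^{p^{i+1}}$, and $p^{i+1}>c$. Therefore
$$\delta g=u^cg',\qquad g'\equiv g^\flat\pmod u.\tag{6}$$

We next compare membership of $g$ and $g^\flat$ in $\mathcal U$. If a later block contains a letter, then $g$ and $g^\flat$ have the same last letter. Otherwise we read the answer from the table. We find that $g\in\mathcal U$ if and only if $g^\flat\in\mathcal U$, with one exception: if the word of $g$ is a single letter $b_r$, then $g\in\mathcal U$ and $g^\flat\notin\mathcal U$.

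Now consider a monomial $Y_{m-\|w\|}w$.

- If $w$ begins with $a_i$, the monomial is a source exactly when $m\equiv rp^i\pmod{p^{i+1}}$ for some $1\le r<p$, that is, when $i=v$.
- If $w$ begins with $b_i$, it is a source exactly when $p^i\mid m$.

Hence $\mathcal U$ is the disjoint union of the pairs $\{g,g^\flat\}$ with
$$g=Y_{m-\|w\|}w,\qquad w\in\mathcal W_p(m),$$
and the elements $\hat b_r=Y_{m-p^r}b_r$ for $1\le r\le v$. For the pair attached to $w$ we have $c=c(w)$.

**Step 4: the splitting.** Let $g$ correspond to $w\in\mathcal W_p(m)$. By (6), $\partial g=u^cg'+p\beta g$, and so $u^c\partial g'+p\,\partial\beta g=0$. Since $K_m$ is $Z[u]$-free, there is an element $g''$ with
$$\partial g=u^cg'+p\beta g,\qquad \partial g'=pg'',\qquad \partial(\beta g)=-u^cg''.\tag{7}$$
Modulo $u$ we have $\partial=p\beta$. Hence $g''\equiv\beta g^\flat\pmod u$.

Put $\hat a_r=Y_{m-p^r}a_r$ for $0\le r\le v$. The relations $y_{i-1}^p=py_i$ give
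$$\partial\hat a_r=p^{v-r}u^{p^r}Y_m,\qquad \partial\hat b_r=u^{p^r-p^{r-1}}\hat a_{r-1}-p\hat a_r.\tag{8}$$

Consider all the elements $g,g',\beta g,g''$ together with $Y_m$, the $\hat a_r$ and the $\hat b_r$. Modulo $u$ and up to signs, they are the basis (5). They are homogeneous for height, so their determinant with respect to the monomials is a scalar times a power of $u$. Its constant term is a unit, so the determinant is a unit.

These elements therefore form a $Z[u]$-basis. Thus $K_m$ is the direct sum of the complexes (7) and the complex (8).

**Step 5: the summands.** Extend scalars to $R_p$. The complex (7) is the Koszul resolution of $R_p/(p,u^c)$, and $g''$ has degree $n-\ell(w)+2$.

The complex (8) resolves $R_p/IR_p$, placed in degree $n$. To see this, note first that the $\partial\hat b_r$ are linearly independent. Next, let $\sum_{i\le r}f_i\hat a_i$ be a cycle with $f_r\ne0$. Then $\sum_{i\le r}f_ip^{r-i}u^{p^i}=0$, so $r\ge1$ and $p\mid f_r$. Adding a multiple of $\partial\hat b_r$ lowers $r$. By induction the cycle is a boundary. This proves the first formula.

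The new basis elements of height zero are $g$ and $\beta g$ when $\varepsilon(w)=1$, and $\hat a_v$ and $\hat b_v$ when $m=p^v$. They lie in the $Z$-span of the monomials with $j=0$, and by (5) they form a basis of that span. So the model for $\mathcal K'_m\otimes Z$ is obtained by dividing exactly these basis elements by $1-t$.

When $\varepsilon(w)=1$, this replaces $u^c$ by $u^c/(1-t)$ in (7). When $m=p^v$, it divides by $1-t$ the two powers of $u$ in (8) for $r=v$. The same exactness arguments apply. Finally, if $m\ne p^v$, then $u^{m-1}\in I$, so the extra generator $u^m/(1-t)$ is redundant. This proves the second formula. ∎

## 5. The higher torsion

Put $s=t^2$, $z=s-1=-u$ and $S=Z[s^{\pm1}]$. Ideals containing a power of $z$ have the same quotients in $S$ and in $Z[z]$, and we identify them.

Put $I^\sharp=I+(z^{m-1})$. This equals $I$ unless $m=p^v$. For $h\ge1$ put $\omega=s^h-1$ and $\nu=[h]_s$. We use the notation of §1.2.

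**Lemma 5.1.** *As $Z$-modules:*

1. *multiplication by $\omega$ on $S/I$ has cokernel $Z\oplus P$ and kernel $Z\oplus Q$;*
2. *multiplication by $\nu$ on $S/I^\sharp$ has cokernel $P'$ and kernel $Q'$.*

*Proof.* Put $\omega_r=(1+z)^{p^r}-1$ and $\nu_r=\omega_r/z$. Modulo $I$, the elements $\omega$ and $\nu$ are unit multiples of $\omega_k$ and $\nu_k$. If $k=0$, then $\nu_k=1$ and $P'=Q'=0$. So we assume $k\ge1$ when proving part 2.

Let $L$ be $I$ or $I^\sharp$. Its *steps* are the numbers $p,p^2,\dots,p^v$, except that $p^v$ is replaced by $p^v-1$ if $L\ne I$. For $j\ge1$ let $\lambda(j)$ be the number of steps greater than $j$. Then
$$L=\bigoplus_{j\ge1}p^{\lambda(j)}Zz^j.$$
In particular $S/I=Z\oplus\Delta(v,v)$. If $I^\sharp\ne I$, then $I^\sharp/I\cong\mathbb Z/p$ is a direct summand of the $Z$-module $S/I$.

**A divisibility statement.** We claim that
$$p^{\lambda(j+p^r)}z^j\omega_r\in L\qquad(j,r\ge0).\tag{9}$$
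The case $L\neq I$, $r\ge v$ follows from the case $L=I$. So assume $L=I$ or $r<v$.

We have $v_p\binom{p^r}{l}=r-v_p(l)$. It therefore suffices to show, for $1\le l<p^r$, that the interval $(j+l,\,j+p^r]$ contains at most $r-v_p(l)$ steps.

This interval contains at most $p^r-1$ integers. A step greater than $p^r$ has distance at least $p^r-1$ from every other step, so if the interval contains such a step, it contains no other. Otherwise its steps are powers of $p$ in $(p^{v_p(l)},p^r]$. In both cases the bound holds, and (9) follows.

Put $q=p^k$. Since $\omega_k$ is monic of degree $q$, successive removal of leading terms using (9) gives
$$S/(L,\omega_k)=Z\oplus\bigoplus_{1\le j<q}(\mathbb Z/p^{\lambda(j)})z^j,\qquad (L:\omega_k)=\bigoplus_{j\ge0}p^{\lambda(j+q)}Zz^j.\tag{10}$$
Also $(L:\nu_k)=z(L:\omega_k)$, because $L\subset(z)$ and $\nu_k(0)\ne0$. The first formula in (10) shows that the cokernel in part 1 is $Z\oplus P$.

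**The kernels.** If $k\ge v$, the two kernels are $S/I$ and $zS/I^\sharp$. These are $Z\oplus Q$ and $Q'$.

Let $k<v$. By (10), each kernel is the direct sum of its components in the degrees $z^j$. The component $j=0$ is $Z$ in part 1 and $0$ in part 2. For $j\ge1$ the component is cyclic. Its length is the number of steps in $(j,j+q]$ in part 1, and in $(j,j+q-1]$ in part 2.

For $1\le j<q$ these are exactly the steps in $(j,q]$. These components sum to $\Delta(k,k)$. For $j\ge q$ each interval contains at most one step. Each of the $v-k$ steps greater than $q$ is counted $q$ times in part 1 and $q-1$ times in part 2. This gives $Z\oplus Q$ and $Q'$.

**The cokernel of $\nu$.** Take $L=I^\sharp$ and $X=S/(L,\omega_k)$. Since $z\nu_k=0$ in $X$, the cokernel is $X/Z\nu_k$. We use the following fact:
$$\text{if }a\ge0\text{ and }a+r\ge v+1,\text{ then every nonconstant term of }p^a\nu_r\text{ lies in }I.\tag{11}$$
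Indeed, put $i=v_p(j+1)$. The coefficient $p^a\binom{p^r}{j+1}$ of $z^j$ has valuation $a+r-i$, while at most $\max(0,v+1-i)$ steps of $I$ exceed $j$.

If $k>v$, then (11) gives $\nu_k=p^k$ in $X=S/L$. The cokernel is $\mathbb Z/p^k\oplus zS/L\cong P'$.

Now let $1\le r\le k\le v$, and exclude the case $r=v$, $L\ne I$. In the presentation (10) of $X$, replace the generator $z^{p^r-1}$ by the monic polynomial $\nu_r$. By (11), and modulo the other relations, the relation $p^{v+1-r}z^{p^r-1}=0$ becomes
$$p^{v+1-r}\nu_r=p^{v+1}\cdot1.\tag{12}$$
Take $r=k$ and kill $\nu_k$. This replaces the summand $Z\oplus\mathbb Z/p^{v+1-k}$ of $X=Z\oplus P$ by $\mathbb Z/p^{v+1}$. The result is $P'$.

It remains to treat $k=v$ with $L\ne I$. Here $X=(Z\oplus P)\ominus\mathbb Z/p$. The identity $\nu_v=\nu_{v-1}\sum_{l=1}^p\binom pl\omega_{v-1}^{l-1}$ shows that
$$\nu_v-p\nu_{v-1}\in(p,\ z^{p^v-p^{v-1}-1})\,\omega_{v-1}.$$
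By (9) this ideal lies in $L$. So we must kill $p\nu_{v-1}$.

If $v=1$, this replaces $Z$ by $\mathbb Z/p$. If $v\ge2$, then by (12) with $r=v-1$ it replaces $Z\oplus\mathbb Z/p^2$ by $\mathbb Z/p^{v+1}\oplus\mathbb Z/p$. In both cases the result is $P'$. ∎

## 6. Proofs of the theorems

### Theorems A and B

For Theorem A put $f=[d]_t$. By Lemmas 2.1 and 2.2, the group to be computed is $H_{i+1}$ of $\mathrm{Hom}_R(C'^*(n),R/f)$.

For Theorem B put $f=t^e-1$. The group $B(2e,e,n)$ is the kernel of the map $G_n\to\mathbb Z/e$ sending $\sigma_0$ to $1$ and the other generators to $0$ [BMR, CM]. By Shapiro's lemma, the group to be computed is $H_i$ of $\mathrm{Hom}_R(C^*(n),R/f)$.

Both cochain complexes are finite and free. We may therefore apply $\mathrm{RHom}_R(-,R/f)$ to each summand in Proposition 3.1.

**The braid summands.** If $Y$ is a finite free $\mathbb Z$-complex on which $t$ acts as $1$, then
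$$\mathrm{RHom}_R(Y,R/f)\simeq\mathrm{Hom}_{\mathbb Z}\bigl(Y,\ [R/f\xrightarrow{1-t}R/f]\bigr),$$
where the two-term complex lies in cohomological degrees $0$ and $1$. As a complex of abelian groups, it is quasi-isomorphic to $(\mathbb Z/d)[-1]$ for $f=[d]_t$, and to $\mathbb Z\oplus\mathbb Z[-1]$ for $f=t^e-1$. This gives the sums over $j$ in both theorems, and completes the proof for odd $n$.

**The remaining summand.** Let $n=2m$. Let $Y$ be $\mathcal K'_m$ for Theorem A and $\mathcal K_m$ for Theorem B.

The ring $R/f=\mathbb Z[t]/f$ is isomorphic to its $\mathbb Z$-dual as an $R$-module, because the coefficient of $t^{\deg f-1}$ in a product is a perfect pairing. Hence
$$\mathrm{Hom}_R(Y,R/f)\cong\mathrm{Hom}_{\mathbb Z}(Y/fY,\mathbb Z).$$
Its $i$th homology is the sum of the free part of $H^i(Y/fY)$ and the torsion of $H^{i+1}(Y/fY)$. These groups are finitely generated, so we may compute them one prime at a time.

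A summand $(R_p/\mathfrak a)[-q]$ in Theorem 4.1 contributes the kernel of $f$ on $R_p/\mathfrak a$ to $H^{q-1}(Y/fY)\otimes Z$, and the cokernel to $H^q(Y/fY)\otimes Z$. In homology, therefore:

- the torsion of the kernel and of the cokernel lie in degrees $q-2$ and $q-1$;
- their free parts lie in degrees $q-1$ and $q$.

Each ideal $\mathfrak a$ has the form $LR_p+L^\sharp(1+t)$ for ideals $L\subseteq L^\sharp$ of $S$. For Theorem A, the pair $(L,L^\sharp)$ is
$$(I,I^\sharp)\qquad\text{or}\qquad\bigl((p,z^{c(w)}),\ (p,z^{c(w)-\varepsilon(w)})\bigr).$$
Here we use $u/(1-t)=1+t$ and $t(1+t)=(1+t)+z$. For Theorem B, $L$ is the same and $L^\sharp=L$.

The ring $R_p$ is free of rank two over $S$. The following table gives $S$-bases $(r_1,r_2)$ and $(r'_1,r'_2)$ with $fr_i=f_ir'_i$, where $\omega=s^h-1$ and $\nu=[h]_s$.

| $f$ | $h$ | $(r_1,r_2)$ | $(r'_1,r'_2)$ | $(f_1,f_2)$ |
|---|---|---|---|---|
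| $[d]_t$, $d$ odd | $d$ | $(1,\ 1+t^d)$ | $([d]_t,\ 1+t)$ | $(1,\nu)$ |
| $[d]_t$, $d$ even | $d/2$ | $(t-1,\ 1)$ | $(1,\ 1+t)$ | $(\omega,\nu)$ |
| $t^e-1$, $e$ odd | $e$ | $(1,\ 1+t^e)$ | $(t^e-1,\ 1)$ | $(1,\omega)$ |
| $t^e-1$, $e$ even | $e/2$ | $(1,\ t)$ | $(1,\ t)$ | $(\omega,\omega)$ |

In the first row, $(r'_1,r'_2)$ is a basis because $[d]_t\equiv s^{(d-1)/2}$ modulo $S(1+t)$.

In every case $\mathfrak a=Lr'_1\oplus L^\sharp r'_2$. Hence
$$R_p/(\mathfrak a,f)\cong S/(L,f_1)\oplus S/(L^\sharp,f_2),\tag{13}$$
$$(\mathfrak a:f)/LR_p\cong(L:f_1)/L\oplus(L^\sharp:f_2)/L.\tag{14}$$

For the summand attached to a word $w$, we have $q=n+2-\ell(w)$. The kernel and cokernel are $\mathbb F_p$-vector spaces of the same dimension. Modulo $L$, the elements $\omega$ and $\nu$ are unit multiples of $z^{p^k}$ and $z^{p^k-1}$. So (13) gives the last row of the table in §1.2.

For the summand with $L=I$, we have $q=n$. The cokernel is given by (13). We claim that the kernel is
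$$(\mathfrak a:f)/\mathfrak a\cong(L:f_1)/L\oplus(L^\sharp:f_2)/L^\sharp.$$
If $L^\sharp=L$, this is (14). Otherwise $L^\sharp/L\cong\mathbb Z/p$ is a direct summand of the $Z$-module $S/L$, and likewise $\mathfrak a/LR_p\cong\mathbb Z/p$ is a direct summand of $R_p/LR_p$. They remain direct summands in any intermediate submodule. Cancelling $\mathbb Z/p$ from both sides of (14) proves the claim.

By Lemma 5.1, each entry $f_i=\omega$ now contributes one copy of $T_*(n,h)$. Each entry $f_i=\nu$ contributes one copy of $T'_*(n,h)$, and an entry $f_i=1$ contributes nothing. This proves Theorems A and B. ∎

### Theorem C

The group $\widetilde G_n$ is the kernel of the map $G_n\to\mathbb Z$ that counts the exponent of $\sigma_0$ [KP], and it has a finite classifying space [CP]. Thus $H^i(\widetilde G_n;R)=H^i(\widetilde G_n)\otimes R$ is an induced module for the quotient $\mathbb Z$. The Hochschild–Serre spectral sequence then gives
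$$H^i(\widetilde G_n)\cong H^{i+1}(G_n;R)\cong H^{i+1}(C^*(n)).$$
Now apply Proposition 3.1 and Theorem 4.1. As $Z$-modules,
$$R_p/IR_p\cong(Z\oplus\Delta(v,v))^2,\qquad R_p/(p,u^c)\cong(\mathbb Z/p)^{2c}.$$
This proves Theorem C. ∎

## 7. Two checks

**The case $d=2$, $n=12$.** The nonempty sets of words are
$$\mathcal W_2(6)=\{b_1b_1,\ b_1b_2,\ b_1b_1b_1,\ a_1b_2\},\qquad\mathcal W_3(6)=\{b_1b_1\},\qquad\mathcal W_5(6)=\{a_0b_1\}.$$
The sum over $j$ in Theorem A has $\mathbb F_2$-dimensions $1,1,2,3,4,4,4,3,1$ in degrees $1,\dots,9$. We have $T'_*(12,1)=0$.

Adding $T_{*+1}(12,1)$ raises the 2-ranks to $1,1,2,3,5,5,6,6,3$. It also adds $\mathbb Z/3$ in degrees $7,8,9$, adds $\mathbb Z/5$ in degrees $8,9$, and adds $\mathbb Z$ in degrees $10,11$. This is exactly the row $n=12$ of the computer calculation in [CS1, Table 1].

**The torsion in (2).** This can be checked without §§4–5. Take $n=12$ and $f=[3]_t$, so that $R/f=\mathbb Z[\zeta_3]$ and $(u^2)=(3)$ in this ring. By (4), the top cohomology of $C'^*(12)/f$ is
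$$\mathbb Z[\zeta_3]\big/\bigl(6u,\,15u^2,\,20u^3,\,15u^4,\,6u^5,\,u^6/(1-t)\bigr)=\mathbb Z[\zeta_3]/(u^3)\cong\mathbb Z/9\oplus\mathbb Z/3.$$
By §2 and universal coefficients, this is the torsion of $H_{10}(\mathrm{Br}_{12};H_1(\Sigma_{12}^3))$.
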